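# A quadratic law for the estimation of some minimum distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum $\varphi$-divergence between a statistical model and the data-generating distribution measures the adequacy of the model. We determine how many observations its estimation can require, without any structural assumption on the model. If a model on $K$ letters has a goodness-of-fit test based on $n$ observations, then every such minimum distance can be estimated, up to the resolution of the test, from $O(n^2\log K)$ observations. For total variation, Hellinger and all other generators of linear growth this order is optimal, including the factor $\log K$. This settles the worst-case gap between testing and tolerant testing for arbitrary properties of distributions.

For generators of superlinear growth the dimension disappears, and continuous distributions are covered. The worst-case order is then $n^2$ for Pearson's divergence, $n^{\gamma/(\gamma-1)}$ for power divergences with $1<\gamma<2$, and $e^{\Theta(n)}$ for the Kullback–Leibler divergence. We also show that a constrained minimum can be approximated with a dimension-free number of simulations, while locating a minimizer needs order $K$ of them.

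**Index Terms.** $f$-divergences, power divergences, model adequacy, minimum distance estimation, tolerant testing, sample complexity, bare simulation.

## I. Introduction

This paper is about the number of observations needed to estimate
$$D_\varphi(\Omega,P):=\inf_{Q\in\Omega}D_\varphi(Q,P).$$
Here $P$ is an unknown distribution, $D_\varphi$ is a Csiszár–Ali–Silvey–Morimoto divergence, and the model $\Omega$ is any set of distributions. This number is Lindsay's index of model adequacy [3].

Broniatowski and Stummer [1] approximate it by bare simulation. They aim at a method which is dimension-free, which assumes almost nothing about $\Omega$, and which finds the minimum without finding a minimizer. Their theorems, like those of the sequel [2], are limit statements for a fixed number $K$ of possible outcomes. They do not say how the cost depends on $K$, and continuous distributions are named in [1] as an open direction.

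We express the cost through the sample size $n$ of a goodness-of-fit test for $\Omega$. Some dependence on $n$ is unavoidable, since an estimate of the distance yields a test. The converse has three steps.

The *first step* replaces $\Omega$ by the set of distributions that the test tends to accept. The *second step* looks for the cheapest reweighting of the data which belongs to this set; a small dictionary of further letters may also be used. The *third step* shows that this search cannot overfit once there are about $n^2$ observations: a successful reweighting of the sample can be converted into a successful modification of $P$ itself.

Let us review what is known. Distance estimation is equivalent to the tolerant testing of Parnas, Ron and Rubinfeld [4]. For the model consisting of the uniform distribution, testing needs order $\sqrt K$ observations [5], [6]. Estimating the total variation distance to it needs order $K/\log K$ [7], [8]. So the gap can be almost quadratic.

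Chakraborty, Fischer, Ghosh, Mishra and Sen [9] proved that it is at most quadratic, up to logarithms, for models invariant under relabelling and for non-concentrated models. They left general models open. In other settings both outcomes occur: testability implies estimability for dense graphs [10], but not for strings [11].

The goals of this paper are:

- to prove a quadratic law for every model and every $\varphi$-divergence;
- to identify the generators $\varphi$ for which a dimension-free law holds;
- to prove matching lower bounds;
- to separate the cost of the minimum from the cost of a minimizer in the deterministic problem of [1].

Section II fixes the problem and Section III constructs the estimator. Sections IV and V give the upper and lower bounds. Section VI treats the deterministic problem, and Section VII lists solved cases. The main proofs are in Appendices A to C.

The closest earlier work is that of Blanc and Valiant [12]. They show that an adversary who corrupts a sample after seeing it can be simulated by one who corrupts the distribution, when a sample of order $n^4\log^2K$ is subsampled to size $n$. This already implies a polynomial relation between testing and tolerant testing in total variation. They also show that some dependence on $\log K$ is needed in their setting.

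Our third step uses the same main tool as they do, namely conditioning on a few revealed observations to remove correlations [13], [14]. Part of our gain comes from allowing a small error in the distance, whereas [12] keeps the corruption budget exact. The rest comes from decoupling the dictionary letters from the data without decoupling them from each other. Estimating an optimum on a random subsample also goes back to work on dense constraint satisfaction [15]. Our hard models combine the idea of a hidden certificate [11], [16] with birthday collisions [17].

## II. Directed distances and testable models

Let $\mathcal X$ be a standard Borel space. We write $|\mu|$ for the mass of a finite measure, $\|\cdot\|$ for the total variation norm, and $V(Q,P):=\frac12\|Q-P\|$. Probabilities are denoted by $\Pi$, logarithms are natural, and $\log_+:=\max(\log,0)$.

**Definition 1.** A *generator* is a convex function $\varphi:\,]0,\infty[\,\to[0,\infty[$ which vanishes exactly at $1$. Put $\varphi(0):=\lim_{t\downarrow0}\varphi(t)$ and $c_\varphi:=\lim_{t\to\infty}\varphi(t)/t$. The generator is *superlinear* if $c_\varphi=\infty$, and has *linear growth* otherwise. For a probability measure $P$ and a finite measure $\mu=qP+\mu_s$ with $\mu_s\perp P$, put
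$$D_\varphi(\mu,P):=\int\varphi(q)\,dP+c_\varphi|\mu_s|,\qquad \infty\cdot0:=0 .$$

The choice $\varphi(t)=|t-1|/2$ gives $V$. Unlike [1], we do not require $\varphi$ to be a Cramér transform. We use three elementary facts.

**(F1)** $D_\varphi(Q,P)\ge\varphi(1-V(Q,P))$ for probability measures $Q$. To see this, apply Jensen's inequality on $\{q<1\}$, and then convexity with $\varphi(1)=0$.

**(F2)** $D_\varphi(gP+R,P)\le\int\varphi(g)\,dP+c_\varphi|R|$ for $g\ge0$ and a finite measure $R$. Indeed, $\varphi(t+s)\le\varphi(t)+c_\varphi s$ for $s\ge0$.

**(F3)** For every finite measure $\mu$ there is a probability measure $Q$ with $\|Q-\mu\|=\big||\mu|-1\big|$ and $D_\varphi(Q,P)\le D_\varphi(\mu,P)$. It is obtained by subtracting a fraction of $(\mu-P)_+$ or adding a fraction of $(P-\mu)_+$. Both operations move the density towards $1$.

For a model $\Omega$, let $\Omega^\varepsilon:=\{Q:V(Q,\Omega)\le\varepsilon\}$. Let $\Omega^{-\varepsilon}$ be the set of all $Q$ whose closed $V$-ball of radius $\varepsilon$ lies in $\Omega$.

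**Definition 2.** An *$n$-sample test* is a measurable $f:\mathcal X^n\to[0,1]$. Put
$$a_f(Q):=\int f\,dQ^{\otimes n},\qquad \Omega_f(\alpha):=\{Q:a_f(Q)\ge\alpha\}.$$
A model $\Omega$ is *$(n,\varepsilon)$-testable* if some $n$-sample test satisfies $a_f\ge2/3$ on $\Omega$ and $a_f\le1/3$ outside $\Omega^\varepsilon$.

**Problem 3.** Let $\varphi$, $\Omega$, a range $r>0$ and an accuracy $\varepsilon\in\,]0,1]$ be given. From independent observations of $P$, compute $\widehat D$ such that, for every $P$, with probability at least $4/5$,
$$\min\{r,D_\varphi(\Omega^{2\varepsilon},P)\}-\varepsilon\ \le\ \widehat D\ \le\ D_\varphi(\Omega,P)+\varepsilon. \tag{1}$$

**Remark 4.** (a) For total variation and $r=1$, (1) gives $|\widehat D-V(\Omega,P)|\le3\varepsilon$.

(b) Suppose $\varphi(0)+c_\varphi<\infty$, as for the Hellinger and Jensen–Shannon divergences. Then $(q,p)\mapsto p\varphi(q/p)$ is continuous and homogeneous on the closed quadrant. Hence $D_\varphi$ is bounded and uniformly continuous with respect to $V$, and (1) is again an ordinary additive guarantee.

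(c) For superlinear $\varphi$ some relaxation is necessary. Removing from $P$ a letter of arbitrarily small mass can change $D_\varphi(\{Q\},P)$ from nearly $0$ to $\infty$.

## III. Construction principle: the cornerstone

Fix $\varphi,r,\varepsilon$. Choose an integer $B\ge2$ such that $\kappa:=\varphi'_+(B)$ satisfies
$$r\,(1/\kappa-1/c_\varphi)\le\varepsilon/4. \tag{2}$$
Let $\psi$ agree with $\varphi$ on $[\varepsilon/4,B]$, and continue it affinely with slope $\varphi'_+(\varepsilon/4)$ on the left and slope $\kappa$ on the right. Then $\psi$ is convex and $0\le\psi\le\varphi$. Let $L$ be its Lipschitz constant, and put
$$\delta:=\varepsilon/(10+4L).$$
The numbers $B,\kappa,L,\delta$ depend only on $\varphi,r,\varepsilon$.

**Definition 5.** Let an $n$-sample test $f$, a *dictionary* $z_1,\dots,z_\ell\in\mathcal X$, a level $H\ge1$ and data $X_1,\dots,X_m$ be given. A *candidate* is a pair $(w,u)\in[0,B]^m\times[0,\infty[^\ell$. Its measure and its cost are
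$$\widehat\mu:=\frac1m\sum_{i=1}^m w_i\delta_{X_i}+\sum_{j=1}^\ell u_j\delta_{z_j},\qquad \frac1m\sum_{i=1}^m\psi(w_i)+\kappa\sum_{j=1}^\ell u_j .$$
It is *admissible* if

- (A1) $\big||\widehat\mu|-1\big|<\delta$;
- (A2) $\sum_j u_j\log_+(\ell u_j)<H$;
- (A3) $a_f(\widehat\mu/|\widehat\mu|)>1/2$.

The estimator $\widehat D$ is the minimum of $r$ and the infimum of the admissible costs.

By continuity, the infimum may be restricted to rational candidates, so $\widehat D$ is measurable. The following statement excludes overfitting. It is proved in Appendix A.

**Proposition 6.** There is an absolute constant $C_0$ with the following property. Fix the dictionary, let $X_1,\dots,X_m$ be independent with law $P$, and assume
$$m\ \ge\ C_0B^2\delta^{-2}\big(B^2n^2H+\log(1/\delta)\big). \tag{3}$$
Suppose that $\Pi[\widehat D<s]\ge1/10$ for some $s\le r$. Then there are $Q_0\in\Omega_f(0.1)$, a measurable $g:\mathcal X\to[0,B]$ and a finite measure $R$ such that
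$$\|gP+R-Q_0\|\le5\delta,\qquad \int\psi(g)\,dP+\kappa|R|\le s+3L\delta .$$

## IV. Stochastic minimum distance estimation

For superlinear $\varphi$ define
$$T(s):=\inf\{t\ge2:\varphi(t)\ge st\},\qquad \Gamma(s):=\max_{2\le t\le T(s)}\frac{t^2}{\varphi(t)} .$$

**Theorem 7.** For every $\varphi,r,\varepsilon$ there is $C=C(\varphi,r,\varepsilon)$ with the following property. For every $n$-sample test $f$ there is an estimator such that, for every $P$, with probability at least $4/5$,
$$\min\{r,D_\varphi(\Omega_f(0.1)^\varepsilon,P)\}-\varepsilon\ \le\ \widehat D\ \le\ D_\varphi(\Omega_f(0.99),P)+\varepsilon. \tag{4}$$
It uses at most

- **(a)** $Cn^2\log K$ observations, if $\mathcal X$ has $K\ge2$ points;
- **(b)** $Cn^2\,\Gamma(Cn)$ observations, if $\varphi$ is superlinear and $\mathcal X$ is arbitrary;
- **(c)** $Cn^2$ observations, if $\varphi$ is superlinear, $\mathcal X$ is arbitrary, and $\Omega_f(0.99)$ is replaced by $\Omega_f(0.99)^{-\varepsilon}$ in (4).

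The proof is in Appendix B. For testable models it gives the announced law.

**Corollary 8.** Let $\Omega$ be any $(n,\varepsilon)$-testable model.

(a) On $K$ letters, Problem 3 can be solved with $O(n^2\log K)$ observations, for every $\varphi$. In particular, $V(\Omega,P)$ can be estimated within $3\varepsilon$ from
$$O\big(\varepsilon^{-2}(n^2\log K+\log(1/\varepsilon))\big)$$
observations, with an absolute constant.

(b) For superlinear $\varphi$, $Cn^2\Gamma(Cn)$ observations suffice on every space $\mathcal X$.

(c) If instead the neighbourhood $\Omega^\varepsilon$ is $(n,\varepsilon)$-testable and $\varphi$ is superlinear, then $O(n^2)$ observations suffice on every $\mathcal X$, with $\Omega^{3\varepsilon}$ in place of $\Omega^{2\varepsilon}$ in (1).

*Proof.* A majority vote over a constant number of repetitions gives a test $f$ with $\Omega\subset\Omega_f(0.99)$ and $\Omega_f(0.1)\subset\Omega^\varepsilon$. In (c) it gives $\Omega\subset\Omega_f(0.99)^{-\varepsilon}$ and $\Omega_f(0.1)\subset\Omega^{2\varepsilon}$. Now apply Theorem 7. For total variation we may take $r=1$, $B=2$ and $L=1/2$, and (3) with $H=1+\log K$ gives the explicit bound. ∎

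Part (c) concerns models with some thickness, in the spirit of the non-void interior required in [1].

## V. Optimality

**Theorem 9.** Fix $\varphi$ and $r$. For every sufficiently small $\varepsilon$ there is $c>0$ such that the following holds for all large $n$. There is an $(n,\varepsilon)$-testable model on a finite set for which every solution of Problem 3 uses at least

- **(a)** $c\,n^2\log K$ observations, if $\varphi$ has linear growth; the set may have any prescribed size $K\ge n^{23}$;
- **(b)** $c\,n\,T(cn)$ observations, if $\varphi$ is superlinear;
- **(c)** $c\,n^2/\log n$ observations, if $\varphi(0)<\infty$.

Parts (a) and (b) use a new construction, and part (c) is a reduction to [7], [8]. All three are proved in Appendix C.

**Remark 10.** By Corollary 8(b) and Theorem 9(a), a dimension-free bound for all testable models exists if and only if $\varphi$ is superlinear. In particular, the quadratic law of [9] extends to all models, but only with an additional factor $\log K$.

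## VI. Deterministic minimization problems

Now let $P$ be a known distribution on $K$ letters. Let $\Omega$ be any subset of the simplex, accessible only through queries "is $Q\in\Omega$?". This is the access used by bare simulation. Write $\widehat Q_n$ for the empirical distribution of $n$ draws from $Q$.

Suppose that a seminorm satisfies, for all $Q$ and $Q'$,
$$\|Q-Q'\|_*\le V(Q,Q'),\qquad E\|\widehat Q_n-Q\|_*\le\varepsilon/100. \tag{5}$$
The Kolmogorov distance, for instance, does so with $n=O(\varepsilon^{-2})$ for every $K$. Let $\Omega_+$ be the closed $2\varepsilon$-neighbourhood of $\Omega$ in this seminorm. Let $\Omega_-$ consist of the distributions whose closed $2\varepsilon$-ball in the simplex lies in $\Omega$.

**Corollary 11.** Let $\varphi$ be superlinear.

(a) With $(Cn^2)^n$ non-adaptive queries, whatever $K$ is, one obtains $\widehat D$ such that with probability at least $4/5$
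$$\min\{r,D_\varphi(\Omega_+,P)\}-\varepsilon\le\widehat D\le D_\varphi(\Omega_-,P)+\varepsilon .$$
The procedure does not need to know the seminorm.

(b) Let $P$ be uniform and $\Omega=\{Q:Q(S)\ge3/4\}$, where $S$ is a uniformly random hidden set of letters. Then (5) holds for $|Q(S)-Q'(S)|$ with $n=O(\varepsilon^{-2})$. Nevertheless, finding with probability $1/2$ some $Q$ with $Q(S)\ge2/3$ and $D_\varphi(Q,P)\le r$ needs at least $cK-1$ queries, where $c=c(\varphi,r)>0$.

*Proof.* (a) Let $f$ indicate that the empirical distribution of its arguments lies in $\Omega$. By (5) and Markov's inequality,
$$\Omega_-\subset\Omega_f(0.99)^{-\varepsilon},\qquad \Omega_f(0.1)^\varepsilon\subset\Omega_+ .$$
Simulate the data from $P$ and apply Theorem 7(c). That estimator has a one-point dictionary, so it evaluates $f$ only on $n$-tuples taken from $m+1$ points.

(b) By superlinearity there is $B'$ such that every $Q$ with $D_\varphi(Q,P)\le r$ gives mass at most $1/12$ to the letters of probability above $B'/K$. Apply Hoeffding's inequality to the remaining letters. For each fixed such $Q$ it gives
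$$\Pi[Q(S)\ge2/3]\le e^{-K/(72B')}.$$
Once its random seed is fixed, an algorithm making $M$ queries has at most $2^M$ possible outputs. A union bound finishes the proof. ∎

## VII. Explicitly solved cases

Let $\varphi_\gamma(t)=(t^\gamma-\gamma t+\gamma-1)/(\gamma(\gamma-1))$, with the usual limits at $\gamma=0,1$. The quantities $T$ and $\Gamma$ behave as follows.

- For $\gamma<1$ the growth is linear.
- For $\gamma=1$, both $T(s)$ and $\Gamma(s)$ are $e^{\Theta(s)}$.
- For $1<\gamma\le2$, we have $T(s)\asymp s^{1/(\gamma-1)}$ and $\Gamma(s)\asymp s^{(2-\gamma)/(\gamma-1)}$.
- For $\gamma>2$, $\Gamma$ is bounded.

Corollary 8 and Theorem 9 therefore give the following worst-case sample sizes for Problem 3 over all $(n,\varepsilon)$-testable models. Here $r$ and a small $\varepsilon$ are fixed.

| Divergence | Sample space | Sample size |
|---|---|---|
| total variation, Jensen–Shannon, $\gamma<1$ (Hellinger, reverse Kullback–Leibler, Neyman) | $K\ge n^{23}$ letters | $\Theta(n^2\log K)$ |
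| Kullback–Leibler, $\gamma=1$ | arbitrary | $e^{\Theta(n)}$ |
| $1<\gamma<2$ | arbitrary | $\Theta(n^{\gamma/(\gamma-1)})$ |
| Pearson, $\gamma=2$ | arbitrary | $\Theta(n^2)$ |
| $\gamma>2$ | arbitrary | between $n^2/\log n$ and $n^2$ |

The upper bound $O(n^2\log K)$ holds in every row when there are $K$ letters. The range $1<\gamma<2$ had to be excluded in [1].

## VIII. Concluding remarks

The statistical cost of a minimum distance is governed by the cost of testing the model and by the growth of the generator. Our bounds concern observations and membership queries; we do not claim polynomial running time. In the superlinear case, Definition 5 is a minimization problem whose dimension does not depend on $K$, to which simulation methods such as those of [1], [2] can be applied. The logarithmic gap for $\gamma>2$, the sharp order for $K<n^{23}$, and the optimal dependence on $\varepsilon$ remain open.

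## Appendix A. Proofs — Part 1

**Proof of Proposition 6.** We write $\mathrm{KL}$ for relative entropy and $I$ for mutual information.

*Step 1: symmetrization.* On $\{\widehat D<s\}$, select the first admissible rational candidate with cost below $s$. Since $\delta\le1/10$, its dictionary mass $\rho:=\sum_ju_j$ is below $1.1$. Hence there is $\rho_0$ such that
$$\Pi\big[\widehat D<s,\ \rho_0\le\rho<\rho_0+\delta\big]\ge\delta/20 .$$
Condition on this event, and then permute the pairs $(X_i,w_i)$ uniformly at random. All expectations below refer to the resulting law. Under it, the candidate is surely admissible with cost below $s$. The law of $X=(X_1,\dots,X_m)$ has density at most $20/\delta$ with respect to $P^{\otimes m}$.

Given $(X,w,u)$, draw independent marks $\beta_i\in\{0,1\}$ and $J_i\in\{0,\dots,\ell\}$, for $i\le m$, with
$$\Pi[\beta_i=1]=w_i/B,\qquad \Pi[J_i=j]=u_j/B\quad(j\ge1).$$
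Put $U_i:=(X_i,\beta_i)$. The joint law is invariant under permutations of the triples $(X_i,w_i,\beta_i)$ which leave $u$ and all $J_i$ in place.

Let $N:=20Bn$ and $Z_t:=(U_i,J_i)_{i\le tN}$ for $0\le t\le200N$. If $C_0$ is large, then (3) gives, for each such $k=tN$,
$$\frac{Bk}m\le\delta,\qquad \frac{N^2}{2m}\le\frac1{20},\qquad \frac{\log(20/\delta)+3kH}{m-k}\le\frac{\delta^2}{5B^2}. \tag{6}$$
Let $\nu_t$ and $P_t$ be the conditional laws of $U_m$ and $X_m$ given $Z_t$.

*Step 2: the revealed marks say little about the other data.* Let $\lambda$ be the product of the fair law on $\{0,1\}$ and the law giving mass $1/2$ to $0$ and mass $1/(2\ell)$ to each of $1,\dots,\ell$. By (A2), the conditional law of $(\beta_i,J_i)$ given $(X,w,u)$ has relative entropy at most $H+2\log2\le3H$ with respect to $\lambda$. The chain rule and convexity give
$$\mathrm{KL}\big(\mathrm{Law}(X,(\beta_i,J_i)_{i\le k})\,\big\|\,P^{\otimes m}\otimes\lambda^{\otimes k}\big)\le\log(20/\delta)+3kH .$$
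By the chain rule in the other order, the left side is at least
$$E\,\mathrm{KL}\big(\mathrm{Law}(X_{k+1},\dots,X_m\mid Z_t)\,\|\,P^{\otimes(m-k)}\big).$$
By superadditivity and exchangeability, this is at least $(m-k)E\,\mathrm{KL}(P_t\|P)$. Thus (6) yields
$$E\,\mathrm{KL}(P_t\|P)\le\frac{\delta^2}{5B^2}. \tag{7}$$
By the inequalities of Pinsker and Markov,
$$\Pi[V(P_t,P)\le\delta/B]\ge9/10. \tag{8}$$

*Step 3: decoupling.* Put $\Psi_t:=E\,\mathrm{KL}(\nu_t\,\|\,P\otimes\mathrm{Ber}(1/2))$. By (7),
$$0\le\Psi_t\le\frac{\delta^2}{5B^2}+\log2<1 .$$
Moreover, $\Psi_{t+1}-\Psi_t=I(U_m;Z_{t+1}\mid Z_t)$. We can therefore fix $t<200N$ with
$$I(U_m;Z_{t+1}\mid Z_t)\le\frac1{200N}.$$

Write $k=tN$, and denote the next block by $\mathbf U=(U_{k+1},\dots,U_{k+N})$ and $\mathbf J=(J_{k+1},\dots,J_{k+N})$. The chain rule gives
$$E\,\mathrm{KL}\big(\mathrm{Law}(\mathbf U,\mathbf J\mid Z_t)\,\big\|\,\nu_t^{\otimes N}\otimes\mathrm{Law}(\mathbf J\mid Z_t)\big)=\sum_{i=1}^N I(U_{k+i};U_{k+1},\dots,U_{k+i-1},\mathbf J\mid Z_t).$$
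By the invariance noted in Step 1, $U_{k+i}$ may be replaced by $U_m$ in the $i$th term. Each term is then at most $I(U_m;Z_{t+1}\mid Z_t)$, so the sum is at most $1/200$.

By Pinsker's inequality, the law of the block is within $V$-distance $1/20$ of the following *decoupled law*. First draw $Z_t$. Then draw $u'$ from $\mathrm{Law}(u\mid Z_t)$. Finally draw the $U_i$ independently from $\nu_t$ and, independently of them, the $J_i$ independently with probabilities $u'_j/B$.

*Step 4: running the test.* Turn each index of the block into a trial by tossing a fair coin. On heads, output $X_i$ if $\beta_i=1$. On tails, output $z_{J_i}$ if $J_i\ne0$. Otherwise output nothing. Let $F$ be $f$ applied to the first $n$ outputs, with $F=0$ if there are fewer than $n$.

Given the unpermuted data and candidate, the true block samples $N$ of the $m$ pairs without replacement. Sampling with replacement changes $EF$ by at most $N^2/(2m)\le1/20$. With replacement, the trials are independent, and each produces an output according to the subprobability measure $\widehat\mu/(2B)$.

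By (A1), the expected number of outputs is at least $9n$. By Chernoff's bound, fewer than $n$ occur with probability at most $1/20$. Hence (A3) gives $EF\ge0.4$ for the true block, and so $EF\ge0.35$ under the decoupled law.

Define
$$g(x):=E[w_m\mid X_m=x,Z_t]\in[0,B],\qquad R:=\sum_ju'_j\delta_{z_j},\qquad \mu:=gP_t+R .$$
Note that $g(x)/B$ is the $\nu_t$-conditional probability of $\beta=1$ given $x$. Under the decoupled law and given $(Z_t,u')$, the trials are therefore independent with output measure $\mu/(2B)$. Step 5 shows that $|\mu|>0$. Consequently,
$$E\,a_f(\mu/|\mu|)\ge0.35 .$$
It follows that $Q_0:=\mu/|\mu|$ belongs to $\Omega_f(0.1)$ with probability at least $1/4$. By (8), this event and $V(P_t,P)\le\delta/B$ hold together with positive probability.

*Step 5: mass and cost.* By exchangeability, $E[w_m\mid Z_t]$ is the conditional mean of the average of the $w_i$ over $i>k$. That average differs from the average over all $i$ by at most $Bk/m\le\delta$. Both $\rho$ and $|R|$ lie in $[\rho_0,\rho_0+\delta[$. So (A1) gives $\big||\mu|-1\big|\le3\delta$ almost surely.

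Similarly, $0\le\psi\le LB$ on $[0,B]$, and Jensen's inequality gives
$$\int\psi(g)\,dP_t\le E[\psi(w_m)\mid Z_t]\le s-\kappa\rho_0+L\delta .$$

Fix a realization in the event found in Step 4 for which these bounds hold. Then $\|gP-gP_t\|\le2\delta$, whence $\|gP+R-Q_0\|\le5\delta$. Replacing $P_t$ by $P$ increases $\int\psi(g)$ by at most $L\delta$. Finally, $\kappa|R|\le\kappa\rho_0+L\delta$. Adding these bounds proves the claim. ∎

## Appendix B. Proofs — Part 2

**Proof of Theorem 7.** Put $\sigma:=\delta/(4n)$. We use Definition 5 with the following choices.

- In case (a), the dictionary lists all $K$ letters, and $H=1+\log K$.
- In case (b), put $G:=1+r\Gamma(r/\sigma)$. The dictionary consists of $\ell=\lceil200G/\sigma^2\rceil$ further independent observations of $P$, and $H=100G$.
- In case (c), the dictionary is one arbitrary point, and $H=1$.

Let $m$ be the least integer satisfying (3). The total number of observations is then as stated. We may assume that $C_0$ is so large that $B^2/m\le\sigma^2/200$. We show that each inequality in (4) fails with probability at most $1/10$.

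*The left inequality.* Condition on the dictionary, and put
$$\Delta:=\min\{r,D_\varphi(\Omega_f(0.1)^\varepsilon,P)\}.$$
Suppose that $\Pi[\widehat D<\Delta-\varepsilon]\ge1/10$. Since $3L\delta<\varepsilon$, Proposition 6 provides $Q_0,g,R$ with
$$\int\psi(g)\,dP+\kappa|R|<\Delta\le r .$$
Set
$$\mu':=\max(g,\varepsilon/4)\,P+(\kappa/c_\varphi)R .$$
We have $\varphi(\max(g,\varepsilon/4))\le\psi(g)$, so (F2) gives $D_\varphi(\mu',P)<\Delta$. Since $|R|\le r/\kappa$, condition (2) gives
$$\|\mu'-Q_0\|\le5\delta+\varepsilon/4+r(1/\kappa-1/c_\varphi)\le\varepsilon .$$
By (F3) there is a probability measure $Q$ with $\|Q-\mu'\|\le\varepsilon$ and $D_\varphi(Q,P)<\Delta$. Then $V(Q,Q_0)\le\varepsilon$, which contradicts the definition of $\Delta$.

*The right inequality.* Since $\widehat D\le r$, it suffices to fix $Q\in\Omega_f(0.99)$ with $D_\varphi(Q,P)\le r$ and to show that $\widehat D\le D_\varphi(Q,P)+\varepsilon/2$ with probability at least $9/10$.

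Let $q$ be the density of the absolutely continuous part of $Q$. Put $g:=\min(q,B)$ and $R_0:=Q-gP$. Because $\psi\le\varphi$ and $\kappa\le c_\varphi$,
$$\int\psi(g)\,dP+\kappa|R_0|\le D_\varphi(Q,P). \tag{9}$$
Take $w_i:=g(X_i)$, and choose $u$ as follows.

In case (a), let $u_j:=R_0(\{z_j\})$. Then (A2) holds.

In case (b), $Q$ has no singular part. Put $T_0:=T(r/\sigma)$ and
$$h:=(q-B)_+\,1_{\{q\le T_0\}},\qquad u_j:=h(z_j)/\ell .$$
Since $\varphi(t)/t$ is nondecreasing on $[1,\infty[$, the omitted part $R_0-hP$ has mass at most $rT_0/\varphi(T_0)\le\sigma$. Also $\int h^2dP\le G$. The left side of (A2) has mean $\int h\log_+h\,dP\le G$, so (A2) fails with probability at most $1/100$.

In case (c), we start from $Q\in\Omega_f(0.99)^{-\varepsilon}$. By (2) and (9), $|R_0|\le\varepsilon/4$. Applying (F3) to $gP$ gives a distribution within $V$-distance $\varepsilon$ of $Q$, with density at most $B$ and no larger divergence. We replace $Q$ by this member of $\Omega_f(0.99)$ and take $u=0$.

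In all three cases $\widehat\mu$ is the sum of a deterministic measure and independent random atoms. It satisfies $E\widehat\mu\le Q$ and $E|\widehat\mu|\ge1-\sigma$. The expected sum of the squared masses of the random atoms is at most $v:=\sigma^2/100$. By Chebyshev's inequality, the event
$$\mathcal G:=\big\{\big||\widehat\mu|-1\big|\le2\sigma\big\}$$
has probability at least $99/100$, and it implies (A1).

The cost has variance at most $L^2v$, and by (9) its mean is at most $D_\varphi(Q,P)$. Hence it exceeds $D_\varphi(Q,P)+\varepsilon/2$ with probability at most $1/100$.

It remains to check (A3). Expand $\widehat\mu^{\otimes n}$, and let $Y$ be the integral of $1-f$ over those terms in which no random atom is repeated. Independence gives
$$EY\le\int(1-f)\,dQ^{\otimes n}\le1/100 .$$
On $\mathcal G$, both $|\widehat\mu|^n$ and $|\widehat\mu|^2$ are at least $0.9$. Bounding the probability of a repetition by a union bound over pairs of draws, we obtain
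$$E\big[(1-a_f(\widehat\mu/|\widehat\mu|))\,1_{\mathcal G}\big]\le\frac{1/100+n^2v/2}{0.9}\le\frac1{80}.$$
So (A3) fails on $\mathcal G$ with probability at most $1/40$. The total failure probability is at most $3/100+1/40<1/10$. ∎

## Appendix C. Proofs — Part 3

We use two published results.

- For a known distribution $\pi$ on $k$ points, $O(\sqrt k/\tau^2)$ observations distinguish $Q=\pi$ from $V(Q,\pi)>\tau$ with error probability at most $1/10$ [6].
- Let $U$ be uniform on $K$ points. There is an absolute $\tau_0>0$ such that, for each $\tau\in\,]0,\tau_0[$, distinguishing $V(P,U)\le\tau$ from $V(P,U)\ge\tau_0$ with probability $4/5$ needs at least $c(\tau)K/\log K$ observations [7], [8].

**Proof of Theorem 9.** Put
$$\tau_1:=\min\{1/20,\tau_0/2\},\qquad \theta:=\min\{r,\varphi(1-\tau_1/2)\},$$
and let $\varepsilon<\min(\tau_1,\theta)/4$. Call $P$ *close* if $D_\varphi(\Omega,P)\le\theta/2$, and *far* if $V(\Omega,P)\ge\tau_1$. For far $P$, (F1) gives $D_\varphi(\Omega^{2\varepsilon},P)\ge\theta$. Comparing a solution of Problem 3 with $3\theta/4$ therefore distinguishes close from far with probability $4/5$.

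Thus $m$ observations cannot suffice if there are two random distributions with the following properties. The first is always close. The second is far with probability at least $19/20$. Their $m$-samples have laws within $V$-distance $1/10$.

*The construction.* Let $d$ be large and even. By the Gilbert–Varshamov bound, there is a linear code $\mathcal C\subset\{0,1\}^d$ of dimension $d/2$ whose dual distance exceeds $d/20$. Any set of at most $d/20$ coordinates of a uniform codeword is then uniformly distributed.

The alphabet has $b$ blocks. Block $j$ contains the *data letters* $(j,i,x)$, with $i\le d$ and $x\in\{0,1\}$, and the *labels* $(j,y)$, with $y\in\mathcal C$. The letters *consistent* with $y$ in block $j$ are the label $(j,y)$ and the data letters $(j,i,y_i)$. For $\mathbf y=(y^1,\dots,y^b)\in\mathcal C^b$, let $\Lambda(\mathbf y)$ consist of the letters consistent with $y^j$ in block $j$, for all $j$.

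For $\mathbf x\in\{0,1\}^{b\times d}$, let $P_{\mathbf x}$ be uniform on the letters $(j,i,x_{ji})$. Let $Q_{\mathbf y}$ be the mixture of $P_{\mathbf y}$, with weight $1-\eta$, and the uniform law on the labels $(j,y^j)$, with weight $\eta$.

In both models below, every member is supported on some $\Lambda(\mathbf y)$. Hence $V(\Omega,P_{\mathbf x})$ is at least the relative Hamming distance from $\mathbf x$ to $\mathcal C^b$. For uniform $\mathbf x$, Hoeffding's inequality shows that $P_{\mathbf x}$ is far except with probability
$$2^{bd/2}e^{-2(9/20)^2bd}\le e^{-bd/20}. \tag{10}$$

*Part (a).* Fix $\eta>0$ with $\varphi(1-\eta)+c_\varphi\eta\le\theta/2$. Let $\Omega$ consist of all $Q$ which are supported on some $\Lambda(\mathbf y)$ and which, in each block, give mass $(1-\eta)/b$ to the data letters and $\eta/b$ to the labels. Then $Q_{\mathbf y}\in\Omega$, and so every $P_{\mathbf y}$ is close.

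We claim that $\Omega$ is testable with $O(\sqrt b)$ observations. First test the $2b$ prescribed masses at separation $\varepsilon':=\varepsilon\eta/20$, using [6]. Next draw $n_1$ observations, and remember the first label seen in each block. Finally draw $n_1$ more, and reject if one of them is inconsistent with the remembered label of its block. Members of $\Omega$ are accepted with probability at least $9/10$.

Suppose that $V(Q,\Omega)>\varepsilon$. We may assume that the $2b$ masses are within $V$-distance $\varepsilon'$ of the prescribed ones, since otherwise the first stage rejects with probability $9/10$. Let $e_j$ be the least $Q$-mass of inconsistent letters in block $j$, minimized over $y\in\mathcal C$. Moving this mass and then correcting the $2b$ masses shows that
$$V(Q,\Omega)\le\sum_je_j+\varepsilon' .$$
The total excess of the block masses over $1/b$ is at most $\varepsilon'$. Therefore
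$$\sum_j\min(e_j,1/b)\ge\varepsilon-2\varepsilon'\ge0.9\,\varepsilon .$$
At most $\varepsilon b/10$ blocks have label mass below $\eta/(2b)$. It follows that at least $\varepsilon b/2$ blocks have both label mass at least $\eta/(2b)$ and $e_j\ge\varepsilon/(4b)$. Call these blocks bad.

Take $n_1=\lceil C_1\sqrt b\rceil$, with $C_1$ large in terms of $\varepsilon$ and $\eta$. For large $b$ we have $n_1\le\varepsilon b/4$. Each of the first $n_1$ draws then has conditional probability at least $\varepsilon\eta/8$ of providing the label of a new bad block. So, with probability at least $9/10$, labels are remembered in at least $\varepsilon\eta n_1/16$ bad blocks. In that case the last stage misses all inconsistent letters with probability at most
$$\exp\big(-\varepsilon^2\eta n_1^2/(64b)\big)\le1/10 .$$
This proves the claim. We may thus take $b\asymp n^2$ with $b\le n^2$.

Given $K\ge n^{23}$, let $d$ be the largest even integer with $b(2d+2^{d/2})\le K$. Surplus letters are added as data letters of block $1$ that are never consistent; the analysis above is unchanged. For large $n$ we have $2^{d/2}\ge K/(4b)$. Hence $d\ge\log K$ and $b2^{-d/20}\le1/20$.

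Let $m\le bd/200$. Compare $m$-samples from $P_{\mathbf y}$ and $P_{\mathbf x}$, with $\mathbf y$ and $\mathbf x$ uniform. The sampled positions $(j,i)$ have the same law in both cases. By Chernoff's bound, no block is hit more than $d/20$ times, except with probability $b2^{-d/20}\le1/20$. On this event the bits at the distinct observed positions are independent and fair in both cases. Together with (10), this proves (a).

*Part (b).* Take $b=1$ and $\eta=5/n$. Let $\Omega$ consist of all $Q$ supported on some $\Lambda(y)$ and giving mass at least $\eta$ to its label.

The test draws $\lfloor n/2\rfloor$ observations and rejects if no label occurs. Otherwise it remembers the first label $y$, draws $\lfloor n/2\rfloor$ more, and rejects if one of them lies outside $\Lambda(y)$. A member of $\Omega$ is accepted with probability at least $1-e^{-2}$. If $V(Q,\Omega)>\varepsilon$, then $Q$ has mass above $\varepsilon-\eta$ outside every $\Lambda(y)$. So for large $n$ it is rejected with probability at least $2/3$.

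Put $t:=T(\theta n/20)$ and $\tau:=\eta/t$. Let $P'_y$ be the mixture of $P_y$, with weight $1-\tau$, and the point mass at the label $y$, with weight $\tau$. For large $n$ we have $\varphi(t)/t=\theta n/20$, and so
$$D_\varphi(Q_y,P'_y)\le\varphi(1-\eta)+\eta\,\varphi(t)/t\le\theta/2 .$$
Thus $P'_y$ is close.

Let $m\le nt/50=1/(10\tau)$, and choose $d\ge nt$. With probability at least $9/10$, an $m$-sample from $P'_y$ contains no label. Conditionally on this, and for uniform $y$, it has exactly the law of a sample from $P_x$ with uniform $x$, because at most $d/20$ positions are seen. Together with (10), this proves (b).

*Part (c).* Let $\Omega=\{U\}$ on $K\asymp n^2$ letters, which is $(n,\varepsilon)$-testable by [6] for a suitable constant. Observations of $P$ can be converted into observations of $P':=(P+U)/2$.

We have $dU/dP'\le2$, and $\varphi(t)\le C|t-1|$ on $[0,2]$ because $\varphi(0)<\infty$. Therefore
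$$D_\varphi(U,P')\le C\,V(U,P).$$
So $P'$ is close if $V(P,U)\le\tau$ for a small enough constant $\tau$, and $P'$ is far if $V(P,U)\ge\tau_0$. The bound of [7], [8] now gives (c). ∎

## References

[1] M. Broniatowski and W. Stummer, "A precise bare simulation approach to the minimization of some distances. I. Foundations," *IEEE Trans. Inf. Theory*, vol. 69, 2023; arXiv:2107.01693.

[2] M. Broniatowski and W. Stummer, "A precise bare simulation approach to the minimization of some distances. II. Further foundations," arXiv:2402.08478, 2024.

[3] B. G. Lindsay, "Statistical distances as loss functions in assessing model adequacy," in *The Nature of Scientific Evidence*, Univ. of Chicago Press, 2004.

[4] M. Parnas, D. Ron and R. Rubinfeld, "Tolerant property testing and distance approximation," *J. Comput. Syst. Sci.*, vol. 72, 2006.

[5] L. Paninski, "A coincidence-based test for uniformity given very sparsely sampled discrete data," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

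[6] G. Valiant and P. Valiant, "An automatic inequality prover and instance optimal identity testing," *SIAM J. Comput.*, vol. 46, 2017.

[7] G. Valiant and P. Valiant, "Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs," in *Proc. STOC*, 2011.

[8] C. L. Canonne, A. Jain, G. Kamath and J. Li, "The price of tolerance in distribution testing," in *Proc. COLT*, 2022.

[9] S. Chakraborty, E. Fischer, A. Ghosh, G. Mishra and S. Sen, "Exploring the gap between tolerant and non-tolerant distribution testing," in *Proc. RANDOM*, 2022.

[10] E. Fischer and I. Newman, "Testing versus estimation of graph properties," *SIAM J. Comput.*, vol. 37, 2007.

[11] E. Fischer and L. Fortnow, "Tolerant versus intolerant testing for Boolean properties," *Theory of Computing*, vol. 2, 2006.

[12] G. Blanc and G. Valiant, "Adaptive and oblivious statistical adversaries are equivalent," in *Proc. STOC*, 2025.

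[13] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[14] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," in *Proc. SODA*, 2012.

[15] N. Alon, W. Fernandez de la Vega, R. Kannan and M. Karpinski, "Random sampling and approximation of MAX-CSPs," *J. Comput. Syst. Sci.*, vol. 67, 2003.

[16] A. Chiesa and T. Gur, "Proofs of proximity for distribution testing," in *Proc. ITCS*, 2018.

[17] S. Aaronson, R. Impagliazzo and D. Moshkovitz, "AM with multiple Merlins," in *Proc. CCC*, 2014.
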